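\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Generic Failure of Analytic Hypoellipticity]{Generic Failure of Analytic Hypoellipticity at Non-Symplectic Poisson--Treves Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be any sum of squares of analytic vector fields satisfying H\"ormander's condition. Suppose that one of its Poisson strata, of any depth, carries a curve symplectically orthogonal to the set of all points of that depth. We prove that $P+V$ is not microlocally analytic hypoelliptic for a generic analytic pseudodifferential operator $V$ of arbitrarily negative order. The failure is also local if the curve moves in the base or is radial. This is a generic form of the necessary part of the Treves conjecture, in every dimension. At a strict local maximum of the step, for instance at an isolated non-contact point in dimension three, one scalar potential $\phi$ suffices: $P+z\phi$ is not analytic hypoelliptic, even in the sense of germs, unless $z$ lies in a set of capacity zero.
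\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the necessary part of the Treves conjecture for general sums of squares. Let $X_1,\dots,X_m$ be real vector fields with analytic coefficients in $\Omega\subset\R^n$, satisfying H\"ormander's bracket condition, and let
$$
P=-\sum_{j=1}^mX_j^2+\sum_{j=1}^mc_jX_j+c_0,\qquad c_j\in C^\omega(\Omega).
$$

Tartakoff \cite{Ta} and Treves \cite{Tr78} proved analytic hypoellipticity when $\Char P$ is a symplectic manifold on which the principal symbol vanishes exactly to second order. Treves conjectured in \cite{Tr78} that a curve in $\Char P$ which is symplectically orthogonal to $\Char P$ prevents analytic hypoellipticity. He later introduced the Poisson stratification and conjectured that $P$ is analytic hypoelliptic exactly when all strata are symplectic (\cite{Tr99}, \cite{BTr}; see \cite{Tr06} for the microlocal statement). Albano, Bove and Mughetti \cite{ABM} disproved the sufficient part and recorded the necessary part as open.

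The evidence for necessity comes from particular classes of operators, among them those of \cite{BG}, \cite{OR}, \cite{M80}, \cite{M81a}, \cite{C94} and \cite{CC}. The result closest in spirit to ours is due to Christ \cite{C96}, who proved a necessary condition for generic pairs of vector fields in the plane. These arguments rest on solving an eigenvalue problem for a model operator, usually a nonlinear one. In the other direction, Hanges \cite{Ha}, Bove, Derridj and Tartakoff \cite{BDT}, and Bove and Tartakoff \cite{BT} found non-symplectic strata with closed Hamilton leaves for which analytic regularity holds on open sets containing whole leaves.

We show that the obstruction predicted by Treves is present for every sum of squares, once a generic lower order term is allowed. Write $X_I$ for an iterated bracket of length $|I|$ and $X_I(x,\xi)=\la X_I(x),\xi\ra$. Put
$$
S_k=\{\rho\in T^*\Omega\setminus0:\ X_I(\rho)=0\text{ for }|I|<k\},\qquad \Sigma_k=S_k\setminus S_{k+1}.
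$$
Thus $S_2=\Char P$, and $\Sigma_k$ is the set of points of depth $k$. By a \emph{Treves curve} of depth $k$ we mean a nonconstant integral curve $\gamma\subset\Sigma_k$ of a Hamilton field $H_q$, where $q$ is a real $C^\infty$ function defined near $\gamma$ and vanishing on $\Sigma_k$. Necessarily $k\ge2$.

Suppose that the symplectic form $\sigma$ is degenerate at each point of a smooth open piece of $\Sigma_k$. Where its rank is constant, a nonvanishing local section of its kernel has the form $\sum a_iH_{q_i}$, with $q_i$ defining functions. Then $q=\sum a_iq_i$ produces Treves curves. In the same way, each curve considered in \cite{Tr78} contains a Treves curve, since the depth is constant on some subarc.

To describe the lower order terms, let $\A$ be the real Banach space of bounded holomorphic functions on $\{\zeta\in\C^{2n+1}:|\im\zeta|<1\}$ which are real on $\R^{2n+1}$. Fix any integer $N\ge0$ and set, in the Weyl quantization,
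\begin{equation}\label{Va}
V_a=\Op^w\big(\la\xi\ra^{-2N}a(x,\theta(\xi))\big),\qquad \theta(\xi)=\frac{(\xi,1)}{\la\xi\ra},\qquad \la\xi\ra=(1+|\xi|^2)^{1/2}.
\end{equation}
For $a\in\A$ this is a symmetric classical analytic pseudodifferential operator of order $-2N$. We write $WF_A$ for the analytic wave front set.

\begin{theorem}\label{th:1}
Assume that $P$ has a Treves curve $\gamma$, of any depth. Then for every $a$ outside a meager subset of $\A$ there is $u\in L^2$, compactly supported in $\Omega$, such that
$$
WF_A(u)\setminus WF_A\big((P+V_a)u\big)
$$
contains a point of $\gamma$. If the projection of $\gamma$ to $\Omega$ is not constant, or if $\gamma$ lies on a ray, then $u$ can be chosen non-analytic at a point near which $(P+V_a)u$ is analytic.
\end{theorem}

Since the smooth points of an analytic set are dense in it, we obtain:

\begin{corollary}
If $P+V_a$ is microlocally analytic hypoelliptic for all $a$ in a non-meager set, for example for all small $a$, then every $\Sigma_k$ has an open dense subset which is a symplectic manifold.
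\end{corollary}

The perturbations \eqref{Va} are harmless in the nondegenerate symplectic case. There the theorems of \cite{Tr78} and \cite{M81b} involve only the principal and subprincipal symbols, and so apply to every $P+V_a$.

Theorem \ref{th:1} falls short of the full conjecture in three respects. It does not decide whether $a=0$ is exceptional. For a non-radial curve contained in one fiber its conclusion is only microlocal. And it applies to the smaller strata of \cite{BTr}, where $\Sigma_k$ is singular or the rank of $\sigma$ drops, only when they carry a Treves curve in the above sense.

The proof solves no eigenvalue problem. It combines an energy inequality at a large imaginary coupling constant with the subharmonicity of a matrix element in that constant. Converting hypoellipticity into a uniform inequality is a classical device (\cite{OR}, \cite{M80}). Potential theory in a parameter has been used to prove generic divergence by P\'erez-Marco \cite{PM}, among others.

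In the last section we treat radial curves of maximal depth, for which ordinary potentials are enough. If the step has a strict local maximum at $p$, we find an analytic function $\phi$ such that $P+z\phi$ is not analytic hypoelliptic at $p$, in the sense of germs, for any $z\in\C$ outside a polar set (Theorem \ref{th:2}).

\section{Proof of Theorem \ref{th:1}: Preliminary constructions}

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\R^n)$ and $H^s(\R^n)$. The parameter $\tau$ is a large integer, and \emph{negligible} means $O(\tau^{-\infty})$. After passing to a subarc of $\gamma$ we are in one of three cases:
\begin{itemize}
\item[(A)] the projection to $\Omega$ embeds $\gamma$;
\item[(B)] $\gamma$ lies in one fiber, and the projection to the unit sphere embeds it;
\item[(C)] $\gamma$ lies on a ray.
\end{itemize}
We choose (A) whenever the projection of the original curve is not constant.

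\subsection{The plan of the proof}

If $P+V_a$ is hypoelliptic for a non-meager set of $a$, then its Green operator connects the two ends of $\gamma$, at frequency $\tau$, with amplitude $O(e^{-c\tau})$, uniformly on some ball of $\A$. On the other hand, adding a large multiple of an operator $iF$ whose Hamilton field runs along $\gamma$ makes this amplitude only polynomially small.

To compare the two facts we cut $F$ off at distance $r$ from $\gamma$. The cutoff costs a factor $r$ in the exponent. But $F$ is $O(r^2)$ on the part of $\Sigma_k$ that remains, because $\gamma$ is a Treves curve, and this gains a factor $r^{-2}$. Taking $r$ to be a small negative power of $\tau$ gives a contradiction.

\subsection{The brackets and the Green operator}

Let $U\Subset\Omega$ be a ball. We cut off the coefficients of $P$ outside a neighborhood of $\overline U$, so that they belong to $C_0^\infty(\R^n)$. Put $|v|_X^2=\sum_j\|X_jv\|^2$.

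\begin{lemma}\label{lem:br}
If $s<1/|I|$, then $\|X_Iv\|_{s-1}\lesssim|v|_X+\|v\|$ for $v\in C_0^\infty(U)$.
\end{lemma}

\begin{proof}
Let $e^{tX_I}$ denote composition with the flow. By \cite[Theorem 4.3]{H67},
$$
\|e^{tX_I}v-v\|\lesssim |t|^{1/|I|}(|v|_X+\|v\|)
$$
for small $t$. We have
$$
X_Iv=t^{-1}(e^{tX_I}v-v)-t^{-1}X_I\int_0^t(e^{t'X_I}v-v)\,dt'.
$$
Hence the part of $X_Iv$ with frequencies $|\xi|\sim1/t$ has norm at most $Ct^{1/|I|-1}(|v|_X+\|v\|)$. Sum over dyadic values of $t$.
\end{proof}

In particular $\|v\|_{s_0}\lesssim|v|_X+\|v\|$ for some $s_0\in(0,1/2)$. By the Sobolev and H\"older inequalities, the ratio $\|v\|/|v|_X$ is therefore as small as we please on $C_0^\infty(U)$ if $U$ is small.

Let $\HH\subset L^2(\R^n)$ be the completion of $C_0^\infty(U)$ for $|\cdot|_X$. The norm of $V_a$ on $L^2$ is bounded by finitely many derivatives of $a$ on $\R^{2n+1}$. So, given $R$, we can take $U$ so small that
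$$
\re\la(P+V_a)v,v\ra\ge\tfrac12|v|_X^2,\qquad v\in\HH,\quad\|a\|_\A\le R.
$$
The Lax--Milgram lemma gives operators $G_a:L^2\to\HH$, depending continuously on $a$, such that
\begin{equation}\label{green}
(P+V_a)G_aw=w\quad\text{in }U.
\end{equation}

\subsection{Coordinates along the curve}

Let $\ell$ be the projection of $\gamma$, an arc or a point. For $x\in\ell$ put
$$
E_j(x)=T_x\ell+\operatorname{span}\{X_I(x):|I|\le j\}.
$$
Passing to a subarc, we assume that $\dim E_j$ is constant on $\ell$ for each $j<k$. The next lemma is a version of the construction of privileged coordinates (\cite{Be}, \cite{LM}).

\begin{lemma}\label{lem:co}
Near any point of $\ell$ there are smooth coordinates $x_i$ and weights $l_i\in\{0,\dots,k\}$ such that $\ell=\{x_i=0\text{ for }l_i>0\}$, the annihilator $E_{k-1}^\perp$ is spanned by the $dx_i$ with $l_i=k$, and
\begin{equation}\label{priv}
|X_jx_i|\lesssim[x]^{l_i-1}\quad\text{if }l_i>0.
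\end{equation}
Here $[x]=\sum_{l_i>0}|x_i|^{1/w_i}$ and $w_i=\min(l_i,k-1)$. If $\ell$ is a point, the coordinates are analytic.
\end{lemma}

\begin{proof}
Choose brackets $Y_i$, of lengths $l_i<k$, such that for each $j<k$ those with $l_i\le j$ give a basis of $E_j/T\ell$. Complete them with constant vector fields, to which we give the weight $k$, to a basis $Y_1,\dots,Y_d$ modulo $T\ell$. As coordinates take the $z_i$ in
$$
\exp(z_dY_d)\circ\dots\circ\exp(z_1Y_1)(y),\qquad y\in\ell,
$$
together with a parameter on $\ell$, of weight $0$, if $\ell$ is an arc. Then $\partial_z^\alpha h=Y_1^{\alpha_1}\cdots Y_d^{\alpha_d}h$ on $\ell$ for every smooth $h$.

Let $0\le s<k$, and suppose that $\partial_z^\alpha h=0$ on $\ell$ whenever $\sum l_i\alpha_i\le s$. We claim that $Z_1\cdots Z_\nu h=0$ on $\ell$ for all brackets $Z_1,\dots,Z_\nu$ of total length at most $s$. This is clear for $\nu=0$. Assume it for fewer than $\nu$ factors. Then the value of $Z_1\cdots Z_\nu h$ at a point of $\ell$ does not depend on the order of the factors, and it is zero if $Z_1$ is replaced by a vector tangent to $\ell$. So $Z_1$ may be replaced by a combination of fields $Y_i$ of no greater length. Treating each factor in turn and reordering, we arrive at derivatives $\partial_z^\alpha h$ which vanish. This proves the claim.

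Apply it to $h=z_i$ and $s=l_i-1$. It shows that the Taylor expansion of $X_jz_i$ in $z$ contains only monomials of weight at least $l_i-1$. Since $l_i-1\le k-1$, this gives \eqref{priv}.
\end{proof}

The conclusions are unaffected by a linear change of the coordinates of weight $k$, even one depending smoothly on the coordinate along $\ell$.

The covectors of $\gamma$ lie in $E_{k-1}^\perp$. Indeed they annihilate the brackets of length less than $k$. They also annihilate the velocity $\partial_\xi q$ of $\ell$, because $q$ vanishes on the conic set $\Sigma_k$ and so $\xi\cdot\partial_\xi q=0$ there. We may thus arrange the following.

In case (A), $\ell$ is the $x_1$-axis, $l_n=k$, and $\gamma(s)=(s,0;dx_n)$.

In cases (B) and (C), write $x=(x',x'')$, where $x''$ are the coordinates of weight $k$. Then $\gamma(s)=(0,0;0,\zeta(s))$. In case (C) we take $\gamma(s)=(0;s\,dx_n)$ for all $s>0$, where $dx_n$ has length one in the original coordinates.

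\subsection{The operator $F$ and the wave packets}

From now on $U$ is centered on $\ell$ and is relatively compact in the coordinate patch. Let $J$ be a compact parameter interval, and let $J_0$, $J_1$ be disjoint nondegenerate closed subintervals, with $J_0$ to the left of $J_1$. Put $K=\gamma(J)$ and $K_i=\gamma(J_i)$. In cases (A) and (B) we fix these intervals, with $K$ lying over $U$. In case (C) we take
$$
J=[\epsilon/4,2],\qquad J_0=[\epsilon/4,\epsilon/2],\qquad J_1=[1,2],
$$
where $\epsilon\in(0,1]$ will be chosen later. Let $\Gamma$ be the cone generated by $K$.

We say that a family $v_\tau$, bounded in $L^2$, is \emph{concentrated on} a compact set $K'\subset T^*U\setminus0$ if the following holds for every $b\in(0,1/k)$. Whenever $|\partial^\alpha e_\tau|\le C_\alpha\tau^{b|\alpha|}$ and $e_\tau$ vanishes within distance $\tau^{-b}$ of $K'$, the family $\Op^w(e_\tau(x,\xi/\tau))v_\tau$ is negligible in the Schwartz space. As $b<1/2$, the usual semiclassical calculus applies (\cite[Chapters 4 and 9]{Z}). In particular the notion is invariant under changes of coordinates, and under $\tau^{-d}B$ if $B$ is a classical pseudodifferential operator of order $d$.

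\begin{proposition}\label{prop:packet}
There are a symmetric classical pseudodifferential operator $F$ of order $-2N$, with compactly supported kernel, and families $u_\tau,f_\tau,g_\tau\in C_0^\infty(U)$, concentrated on $K$, $K_0$, $K_1$ respectively, such that
\begin{gather}
i\tau^{2N+1}Fu_\tau=f_\tau-g_\tau+O(\tau^{-\infty}),\label{transport}\\
\la f_\tau,u_\tau\ra=1+O(\tau^{-\infty}),\qquad|u_\tau|_X\lesssim\tau^{1/k}.\label{energy}
\end{gather}
For $\rho=(x,\xi)$ near $\Gamma$ with $|\xi|=1$, the principal symbol $F_0$ of $F$ satisfies
\begin{equation}\label{small}
|F_0(\rho)|\lesssim\dist(\rho,\Gamma)^2+\dist(\rho,S_k).
\end{equation}
In case (C), $F$ and $g_\tau$ do not depend on $\epsilon$.
\end{proposition}

\begin{proof}
Choose $\psi_i\in C_0^\infty(J_i)$, nonnegative with integral one, and let $\psi\in C_0^\infty(J)$ satisfy $\psi'=\psi_0-\psi_1$. Then $\int\psi_0\psi=1/2$. Put $h=\tau^{-1/k}$, and let $\chi$ denote fixed real bump functions. We first work in the coordinates of Lemma \ref{lem:co}.

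In case (A) take $F^0=D_1=-i\partial_1$, of order $d=1$, and
$$
u^0=c_\tau\,\psi(x_1)\,e^{i\tau x_n}\prod_{i>1}\chi(x_i/h^{w_i}).
$$

In cases (B) and (C) choose a real vector field $Z(\zeta)$, homogeneous of degree zero, with $Z(\zeta(s))=\zeta'(s)$ for $s\in J$. In case (C) we take $Z=\partial/\partial\zeta_n$. Near the arc $\zeta(J)$ there are coordinates $(s,t)$ in which $Z=\partial_s$ and the arc is $\{t=0\}$. Write $d\zeta=\mu^2\,ds\,dt$ with $\mu>0$, so that $Z+\frac12\dv Z=\mu^{-1}\partial_s\mu$. We define $u^0$ through its Fourier transform in $x''$:
$$
\widehat{u^0}(x',\tau\zeta)=c_\tau\,\mu^{-1}\psi(s)\,\chi(t/h)\prod_{l_i<k}\chi(x_i/h^{l_i}).
$$
Let $F^0$ act on this Fourier transform as $-i(Z(\xi'')\cdot\partial_{\xi''}+\frac12\dv Z(\xi''))$. It is symmetric, of order $d=0$, with principal symbol $-x''\cdot Z(\xi'')$. In case (C) it is multiplication by $-x_n$.

In all cases define $f^0$ and $g^0$ by replacing $\psi$ with $\psi_0$ and $\psi_1$. Then
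$$
i\tau^{1-d}F^0u^0=f^0-g^0.
$$
The inner product of two such functions is a constant multiple of the integral of the product of their profiles. We choose $c_\tau$ so that this constant is $2$. Then the three norms are bounded and $\la f^0,u^0\ra=1$. In $x$ and in $\xi/\tau$ these functions decrease rapidly, on the scale $h$, away from the projections of $K$, $K_0$, $K_1$. Each of these sets is the product of its two projections, so the functions are concentrated on them.

A derivative $\partial_i$ applied to $u^0$ costs $h^{-l_i}$. A factor $x_i$ with $l_i>0$ gains $h^{w_i}$; for $x''$ in cases (B) and (C) this is because $(\tau h)^{-1}=h^{k-1}$. Thus $\|[x]^M\partial_iu^0\|\lesssim h^{M-l_i}$ for all $M\ge0$. Since $X_j=\sum_i(X_jx_i)\partial_i$, \eqref{priv} gives $\|X_ju^0\|\lesssim h^{-1}$ in the patch.

Now insert fixed cutoffs in $x$, and in cases (B) and (C) also conic cutoffs in $\xi$ on both sides of $F^0$. This causes negligible errors and makes $F^0$ a classical operator. Return to the original coordinates, treating functions as half densities so that inner products are preserved. With $\nu=N+d/2$ put
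\begin{gather*}
F=\la D\ra^{-\nu}F^0\la D\ra^{-\nu},\qquad u_\tau=\tau^{-\nu}\la D\ra^\nu u^0,\\
f_\tau=\tau^\nu\la D\ra^{-\nu}f^0,\qquad g_\tau=\tau^\nu\la D\ra^{-\nu}g^0,
\end{gather*}
again with cutoffs in $x$. Then \eqref{transport} and the first part of \eqref{energy} hold. Up to negligible terms $u^0$ has frequencies $O(\tau)$, so commuting $X_j$ with $\la D\ra^\nu$ gives $\|X_ju_\tau\|\lesssim\|X_ju^0\|+1$. This is the second part.

Finally, along $\gamma$ the symbol $F_0$ vanishes and $H_{F_0}$ is tangent to $\gamma$. Hence $dF_0$ is a multiple of $dq$ there. If $\rho_*$ lies on a fixed compact arc of the original curve which generates $\Gamma$, Taylor's formula gives
$$
|F_0(\rho)|\lesssim|\rho-\rho_*|^2+|q(\rho)|\lesssim|\rho-\rho_*|^2+\dist(\rho,S_k)
$$
for $\rho$ near $\rho_*$. Here we used that $S_k=\Sigma_k$ near $\gamma$. Since $F_0$ is homogeneous and $S_k$ is conic, \eqref{small} follows.
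\end{proof}

\subsection{A two constants estimate}

For $0<\alpha<\pi/2$ put
$$
D_\alpha=\{|\zeta|\le1/2\}\cup\{\alpha\le\arg\zeta\le\pi-\alpha\}\subset\C,\qquad\kappa=\frac{\pi}{\pi-2\alpha}.
$$

\begin{lemma}\label{lem:two}
Let $E$ be a compact non-polar subset of the closed unit disc. There is $c=c(E)>0$ with the following property. Suppose that $\Phi$ is holomorphic near $D_\alpha$, that $|\Phi|\le1$ on $D_\alpha$, and that $|\Phi|\le e^{-H}$ on $\delta E$, where $H>0$ and $0<\delta\le1/8$. Then
$$
|\Phi(iT)|\le\exp\Big(-\frac{c\,H\,(4T)^{-\kappa}}{\log(1/\delta)}\Big),\qquad T\ge1.
$$
\end{lemma}

\begin{proof}
The equilibrium measure $\mu$ of $E$ is a probability measure for which $\int\log|\zeta-w|^{-1}d\mu(w)$ is bounded above (Frostman's theorem, \cite{R}). Let $\mathcal G$ be the Green function of the disc $|\zeta|<1/2$, and put $W(\zeta)=\int\mathcal G(\zeta,\delta w)\,d\mu(w)$. Then $W\le C\log(1/\delta)$ everywhere, and $W\ge1/C$ for $|\zeta|\le1/4$. The maximum principle in the complement of $\delta E$ gives $\log|\Phi|\le-HW/(C\log(1/\delta))$. Hence $\log|\Phi|\le-H'$ for $|\zeta|\le1/4$, with $H'=cH/\log(1/\delta)$.

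In the part of the sector where $|\zeta|\ge1/4$, the function $\re(4\zeta/i)^{-\kappa}$ is harmonic, lies between $0$ and $1$, and vanishes on the two sides. By the Phragm\'en--Lindel\"of principle, $\log|\Phi|\le-H'\re(4\zeta/i)^{-\kappa}$ there.
\end{proof}

\section{Proof of Theorem \ref{th:1}}

It suffices to show, for each integer $R$, that the $a$ with $\|a\|_\A\le R$ for which the conclusion fails form a meager set. Fix $R$, and choose $U$ so that \eqref{green} holds.

\medskip
\noindent\emph{Step 1. A uniform estimate.}
We use the FBI transform
$$
T_\tau v(x,\xi)=c_n\tau^{3n/4}\int e^{i\tau(x-y)\cdot\xi-\tau|x-y|^2/2}v(y)\,dy,
$$
normalized to be an isometry from $L^2(\R^n)$ to $L^2(\R^{2n})$. A point of $T^*\R^n\setminus0$ is outside $WF_A(v)$ if and only if $T_\tau v=O(e^{-c\tau})$ uniformly near that point, for some $c>0$, as $\tau\to\infty$ through real values (\cite[Chapter 3]{Ma}).

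Let $1_{i,\tau}$ be the characteristic function of the $\tau^{-1/(2k)}$-neighborhood of $K_i$. Put $\tilde g_\tau=T_\tau^*1_{1,\tau}T_\tau g_\tau$ and
$$
\tilde f_\tau=T_\tau^*1_{0,\tau}T_\tau f_\tau\ \text{ in cases (A), (B)},\qquad
\tilde f_\tau=1_{\{|D|\le\epsilon\tau\}}f_\tau\ \text{ in case (C)}.
$$
By concentration, $\tilde f_\tau-f_\tau$ and $\tilde g_\tau-g_\tau$ are negligible in $L^2$.

Fix a large $\tau_0$, and let $\E$ be the Banach space of pairs $(w_0,(\beta_\tau)_{\tau\ge\tau_0})$ with finite norm $\|e^{|D|}w_0\|+\sum|\beta_\tau|$. Such a pair defines the function
$$
w=w_0+\sum_{\tau\ge\tau_0}\beta_\tau\tilde f_\tau\in L^2,
$$
and we denote the pair by $w$ too. In case (C) we omit the sum, so that $\E$ does not depend on $\epsilon$ and consists of analytic functions.

In cases (A) and (B) we have $WF_A(w)\cap K_1=\varnothing$ for $w\in\E$. Indeed $\tilde f_\tau$ is a superposition of Gaussians with parameters $(x,\xi,\tau)$, where $(x,\xi)$ is near $K_0$. The inner product of two normalized Gaussians with parameters $(x,\xi,\tau)$ and $(x',\xi',\tau')$ is bounded by
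$$
\exp\Big(-\frac{\tau\tau'|x-x'|^2+|\tau\xi-\tau'\xi'|^2}{2(\tau+\tau')}\Big).
$$
By homogeneity and compactness this is at most $e^{-c(\tau+\tau')}$ when $(x,\xi)$ and $(x',\xi')$ range over compact subsets of $T^*\R^n\setminus0$ generating disjoint cones. Summing over $\tau$ proves the assertion. In case (A) the same bound shows that $w$ is analytic near the projection of $K_1$.

Consequently, if $WF_A(G_aw)$ meets $K_1$ for some $w\in\E$, then $u=G_aw$ has all the properties stated in the theorem. Otherwise $\la G_aw,\tilde g_\tau\ra$ decreases exponentially for each $w\in\E$. Baire's theorem in $\E$ then shows that $a$ belongs to one of the sets
$$
\CC_l=\big\{\|a\|_\A\le R:\ |\la G_aw,\tilde g_\tau\ra|\le l\,e^{-\tau/l}\|w\|_\E\ \text{ for all }w\in\E,\ \tau\ge\tau_0\big\},
$$
$l=1,2,\dots$. These sets are closed. We assume that some $\CC_l$ has an interior point $a_0$, and derive a contradiction.

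\medskip
\noindent\emph{Step 2. Removal of the low frequencies.}
Fix $\epsilon\le1/(4l)$ such that $|\xi|\ge\epsilon/4$ on $K$. Constants may depend on $\epsilon$ from now on. Put
$$
\Pi=1_{\{|D|\le\epsilon\tau/8\}},\qquad\Lambda=\tau^{2N+2}\Pi,\qquad|v|_\tau^2=|v|_X^2+\la\Lambda v,v\ra.
$$
Since $\Pi u_\tau$ is negligible, $|u_\tau|_\tau\lesssim\tau^{1/k}$.

For $a\in\CC_l$ let $v\in\HH$ solve $(P+V_a+\Lambda)v=\tilde f_\tau$ in $U$. Then $\|v\|\lesssim1$ and $v=G_a(\tilde f_\tau-\Lambda v)$. The function $\tilde f_\tau-\Lambda v$ comes from an element of $\E$ of norm $O(\tau^{2N+2}e^{\epsilon\tau})$. Hence, for large $\tau$,
\begin{equation}\label{upper}
|\la(P+V_a+\Lambda)^{-1}\tilde f_\tau,\tilde g_\tau\ra|\le e^{-\tau/(2l)},\qquad a\in\CC_l.
\end{equation}

We also have, for $v\in\HH$ and $0<s<1/|I|$,
\begin{equation}\label{low}
\begin{gathered}
\|v\|\lesssim\tau^{-s_0}|v|_\tau,\qquad
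\tau^N\|v\|_{-N-1/2}\lesssim\tau^{-1/2-s_0}|v|_\tau,\\
\tau^N\|X_Iv\|_{-N-1}\lesssim\tau^{-s}|v|_\tau.
\end{gathered}
\end{equation}
To see this, split each left side at the frequency $\epsilon\tau/16$. Above it use Lemma \ref{lem:br} and $\|v\|_{s_0}\lesssim|v|_X$. Below it use $\tau^N\|\Pi v\|\le\tau^{-1}|v|_\tau$, and the fact that $1_{\{|D|\le\epsilon\tau/16\}}X_I(1-\Pi)$ has negligible norm on $L^2$.

\medskip
\noindent\emph{Step 3. Localization of $F$.}
Classical symbols of order zero are the smooth functions of $x$ and of $\theta(\xi)$ in the closed hemisphere. So $F=V_{a_F}$ for a real function $a_F\in C_0^\infty(\R^{2n+1})$. For small $r$ let $0\le\chi_r\le1$ be equal to one within distance $r$ of the compact set
$$
\{(x,\xi,0):(x,\xi)\in\Gamma,\ |\xi|=1\}
$$
and to zero beyond distance $2r$, with $\partial^\alpha\chi_r=O(r^{-|\alpha|})$. Put $a_r=\chi_ra_F$.

\begin{proposition}\label{prop:form}
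There is $b\in(0,1/k)$ such that, with $r=\tau^{-b}$ and any $\eta>0$,
$$
\tau^{2N}|\la V_{a_r}v,v\ra|\le C_\eta\,r^2\,\tau^{-2/k+\eta}\,|v|_\tau^2,\qquad v\in\HH.
$$
\end{proposition}

\begin{proof}
Let $Q_j=\la\xi\ra^{-2}\sum_{|I|\le j}X_I(x,\xi)^2$. The analytic function $Q_{k-1}$ has zero set $S_k$ in $\xi\neq0$. By \L ojasiewicz's inequality (\cite[Section 6]{BM}) there is $L\ge1$ such that $\dist(\rho,S_k)^L\lesssim Q_{k-1}(\rho)$ for $x\in\overline U$, $|\xi|=1$. Distinguishing whether or not the distance exceeds $r^2$, we get
$$
\dist(\rho,S_k)\lesssim r^2+r^{-2L}Q_{k-1}(\rho).
$$
Moreover $Q_k\gtrsim1$ for $|\xi|\ge1$ in a conic neighborhood of $\Gamma$, and $a_F(x,\theta(\xi))=F_0(x,\xi/|\xi|)+O(\la\xi\ra^{-1})$. With \eqref{small} this yields, for all $(x,\xi)$,
\begin{equation}\label{point}
|a_r(x,\theta(\xi))|\le C\big(r^2Q_k+r^{-2L}Q_{k-1}+\la\xi\ra^{-1}\big).
\end{equation}
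Call the right side $e$. The symbols $\la\xi\ra^{-2N}(e\pm a_r(x,\theta(\xi)))$ are nonnegative, and each of their seminorms in $S^{-2N}_{1,0}$ is bounded by a power of $1/r$. The constant in the sharp G\aa rding inequality \cite[Theorem 18.1.14]{H85} is controlled by finitely many seminorms. Also $\Op^w(\la\xi\ra^{-2N-2}X_I^2)$ differs from $X_I^*\la D\ra^{-2N-2}X_I$ by an operator of order $-2N-1$. So for some $C_0$,
$$
|\la V_{a_r}v,v\ra|\lesssim r^2\sum_{|I|\le k}\|X_Iv\|_{-N-1}^2+r^{-C_0}\Big(\sum_{|I|<k}\|X_Iv\|_{-N-1}^2+\|v\|_{-N-1/2}^2\Big).
$$
By \eqref{low}, $\tau^{2N}$ times the right side is at most
$$
C_\eta\big(r^2\tau^{-2/k+\eta}+r^{-C_0}\tau^{-2/(k-1)+\eta}+r^{-C_0}\tau^{-1-2s_0}\big)|v|_\tau^2.
$$
Since $2/k\le1$, the first term dominates when $(C_0+2)b\le\min\{2s_0,\frac{2}{k(k-1)}\}$.
\end{proof}

Fix this $b$, and put $r=\tau^{-b}$ and $\eta=b/8$. Let $a'$ be obtained from $a_r$ by a smooth, real, even cutoff of its Fourier transform at frequency $\tau^{b+\eta}$. Then $a'\in\A$, the difference $a'-a_r$ is negligible with all its derivatives, and
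\begin{equation}\label{cost}
\|a'\|_\A\le\exp(C\tau^{b+\eta}).
\end{equation}
The operator $A=\tau^{2N+1}V_{a'}$ is symmetric. For large $\tau$, Proposition \ref{prop:form} gives
\begin{equation}\label{Abound}
|\la Av,v\ra|\le M|v|_\tau^2,\qquad M=\tau^{1-2/k-2b+2\eta}.
\end{equation}
The symbols of $F$ and $V_{a_r}$ agree when $(x,\xi/\tau)$ is within distance $cr$ of $K$. Since $b<1/k$ and $u_\tau$ is concentrated on $K$, \eqref{transport} becomes
\begin{equation}\label{Au}
iAu_\tau=\tilde f_\tau-\tilde g_\tau+O(\tau^{-\infty}).
\end{equation}

\medskip
\noindent\emph{Step 4. An upper bound at large coupling.}
Let $L_0=P+V_{a_0}+\Lambda$, and let $(\cdot,\cdot)_\tau$ be the inner product of $|\cdot|_\tau$. Integration by parts and the first inequality in \eqref{low} give
\begin{equation}\label{L0}
\la L_0v,w\ra=(v,w)_\tau+O(\tau^{-s_0})|v|_\tau|w|_\tau.
\end{equation}
Fix $\alpha$ so small that $\kappa\le1+b/4$. If $|v|_\tau=1$, then by \eqref{Abound}
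$$
\la(L_0+\zeta A/M)v,v\ra=1+\zeta t+O(\tau^{-s_0})\quad\text{for some }t\in[-1,1].
$$
For $\zeta\in D_\alpha$ we have $|1+\zeta t|\ge\min(1/2,\sin\alpha)$. By the Lax--Milgram lemma, for large $\tau$ the function
$$
\Phi(\zeta)=\la(L_0+\zeta A/M)^{-1}\tilde f_\tau,\tilde g_\tau\ra
$$
is holomorphic near $D_\alpha$, and is bounded on $D_\alpha$ independently of $\tau$.

Since $a_0$ is interior to $\CC_l$, \eqref{cost} shows that $a_0+\zeta\tau^{2N+1}M^{-1}a'\in\CC_l$ for real $\zeta$ with $|\zeta|\le\delta=\exp(-C'\tau^{b+\eta})$. For such $\zeta$, \eqref{upper} gives $|\Phi(\zeta)|\le e^{-\tau/(2l)}$. Put
$$
\lambda=\tau^{2/k+\eta},\qquad T=\lambda M=\tau^{1-2b+3\eta}.
$$
We have $1-b-\eta-\kappa(1-2b+3\eta)\ge b-4\eta-b/4=b/4$. Lemma \ref{lem:two}, with $E=[-1,1]$, therefore gives
\begin{equation}\label{up}
|\Phi(iT)|\le C\exp(-c\,\tau^{b/4}).
\end{equation}

\medskip
\noindent\emph{Step 5. A lower bound at the same coupling.}
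Let $v=(L_0+i\lambda A)^{-1}\tilde f_\tau$, so that $\Phi(iT)=\la v,\tilde g_\tau\ra$. Test the equation for $v$ against $v$. As $A$ is symmetric, \eqref{L0} gives
$$
\re\la v,\tilde f_\tau\ra=\re\la L_0v,v\ra\ge\tfrac12|v|_\tau^2.
$$
In particular $\|v\|\lesssim1$. Next test it against $u_\tau$. By \eqref{Au},
$$
\la\tilde f_\tau,u_\tau\ra=\la L_0v,u_\tau\ra-\lambda\la v,iAu_\tau\ra
=\la L_0v,u_\tau\ra-\lambda\la v,\tilde f_\tau-\tilde g_\tau\ra+O(\tau^{-\infty}).
$$
Taking real parts and using \eqref{energy} and \eqref{L0}, we find
\begin{align*}
\lambda\re\Phi(iT)&\ge1+\frac\lambda2|v|_\tau^2-2|v|_\tau|u_\tau|_\tau-O(\tau^{-\infty})\\
&\ge1-\frac{2|u_\tau|_\tau^2}{\lambda}-O(\tau^{-\infty})=1-O(\tau^{-\eta}).
\end{align*}
Thus $|\Phi(iT)|\ge1/(2\lambda)$ for large $\tau$, which contradicts \eqref{up}. Every $\CC_l$ is therefore nowhere dense, and Theorem \ref{th:1} is proved. \qed

\section{The case of radial curves and scalar potentials}

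In case (C) the operator $F^0$ is multiplication by a function. If the ray has maximal depth in its fiber, no cutoff in $\xi$ is needed, and the perturbed operator is a differential operator.

Recall that the \emph{step} at $x$ is the least $j$ such that the brackets of length at most $j$ span $T_x\Omega$. Let $k\ge2$ be the step at $p$. Shrink $\Omega$ so that the step is at most $k$ everywhere, and let $\Omega_k$ be the set where it equals $k$. Then $S_k=\Sigma_k$, and $\Omega_k$ is its projection. Let $\A_0\subset\A$ be the closed subspace of functions of $x$ alone. We say that an operator $L$ is \emph{analytic hypoelliptic at $p$ in the sense of germs} if every distribution $u$ such that $Lu$ is analytic near $p$ is itself analytic near $p$.

\begin{theorem}\label{th:2}
\emph{(i)} Assume that there is a real smooth function $q(x)$, vanishing on $\Omega_k$ near $p$, with $(p,dq(p))\in\Sigma_k$. Then the potentials $a\in\A_0$ for which $P+a(x)$ is analytic hypoelliptic at $p$ in the sense of germs form a meager set.

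\emph{(ii)} Assume that $p$ is isolated in $\Omega_k$. Then the hypothesis of \emph{(i)} holds. Moreover, there is a real analytic function $\phi$ near $p$ such that the $z\in\C$ for which $P+z\phi$ is analytic hypoelliptic at $p$ in the sense of germs form a polar set. In particular hypoellipticity fails for almost every real $z$.
\end{theorem}

\begin{proof}
If $p$ is isolated in $\Omega_k$, take any $(p,\xi_0)\in\Sigma_k$ and $q=\xi_0\cdot(x-p)$. In both parts normalize $|dq(p)|=1$. The ray through $(p,dq(p))$ is a Treves curve. We use case (C) with $N=0$. The coordinates of Lemma \ref{lem:co} are analytic, and $dx_n=dq$ at $p$. Put $\phi=-x_n$. The proof of Proposition \ref{prop:packet} gives \eqref{transport} and \eqref{energy} with $F$ equal to multiplication by $\phi$. The data $w\in\E$ are analytic, so hypoellipticity in the sense of germs makes every $G_aw$ analytic near $p$. As in Step 1, the potential then lies in some $\CC_l$. Note that now $Q_k\gtrsim1$ for all $|\xi|\ge1$ and all $x$ near $\overline U$.

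(i) Let $a_r(x)=\chi_r(x)\phi(x)$, where $\chi_r$ is a cutoff at distance $r$ from $p$. For $x$ in its support and $|\xi|=1$,
$$
|\phi(x)|\lesssim r^2+|q(x)|\lesssim r^2+\dist(x,\Omega_k)\le r^2+\dist((x,\xi),S_k).
$$
So \eqref{point} holds, and with it Proposition \ref{prop:form}. The approximation $a'$ lies in $\A_0$. The rest of Section 3 applies with $\A_0$ in place of $\A$.

(ii) Cut off $\phi$ outside a small neighborhood of $\overline U$ in which $p$ is the only point of $\Omega_k$. Then $|\phi(x)|\lesssim\dist((x,\xi),S_k)$ for $|\xi|=1$. Hence \eqref{point} holds with $\phi$ in place of $a_r$, for every small $r$. It follows that $A=\tau\phi$ satisfies \eqref{Abound} and \eqref{Au}.

Define $\CC_l$ as in Step 1, using the potentials $z\phi$ with $z\in\C$, $|z|\le R$. It is a compact subset of $\C$; suppose that it is not polar. Take $L_0=P+\Lambda$ in Step 4. Since $\zeta A/M=z\phi$ for $\zeta=zM/\tau$, \eqref{upper} gives $|\Phi|\le e^{-\tau/(2l)}$ on $\delta E$, where
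$$
E=R^{-1}\CC_l,\qquad\delta=RM/\tau.
$$
Here $\delta\to0$ and $\log(1/\delta)\lesssim\log\tau$. Lemma \ref{lem:two} again yields \eqref{up}, which contradicts Step 5. So each $\CC_l$ is polar, and so is the union of these sets over all integers $l$ and $R$. Finally, a polar set meets $\R$ in a set of measure zero.
\end{proof}

Part (ii) applies to every pair of independent analytic vector fields in $\R^3$ whose span is a contact structure in a punctured neighborhood of $p$ but not at $p$. This includes every isolated weakly pseudoconvex point of an analytic hypersurface in $\C^2$, with no condition on how the Levi form vanishes. For example, the operator
$$
\partial_x^2+\Big(\partial_y+\big(\tfrac13x^3+x(y^2+t^2)\big)\partial_t\Big)^2+z\,t
$$
is not analytic hypoelliptic at the origin for any $z$ outside a polar set. Here $k=4$, and the given coordinates satisfy \eqref{priv} with weights $1,1,4$.

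The potential can also be absorbed into the volume. Let $P=\sum X_j^*X_j$ and let $z$ be real. The Cauchy--Kovalevskaya theorem provides a positive analytic solution $\omega$ of $(P+z\phi)\omega=0$ near $p$, and
$$
\omega^{-1}(P+z\phi)\,\omega=\sum_j\omega^{-2}X_j^*\,\omega^2X_j
$$
is the sub-Laplacian of the same vector fields for the volume $\omega^2dx$. Thus, at a strict local maximum of the step, there is always an analytic volume for which the sub-Laplacian is not analytic hypoelliptic in the sense of germs.

\end{document}
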